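\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Power-law fluids near the Stokes system]{Gradient estimates up to the wall for power-law fluids near the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study incompressible fluids with stress
\[
S(Du)=(\mu^2+|Du|^2)^{\frac{p-2}{2}}Du
\]
in a smooth bounded domain of $\R^d$, under the no-slip condition. For the evolutionary $p$-Stokes system we prove that the velocity gradient is H\"older continuous up to the boundary, with any prescribed exponent $\alpha<1$, when $|p-2|$ is below a threshold that depends only on $d$ and $\alpha$. The force is bounded but may be large, and $\mu=0$ is allowed. As a consequence, for such $p$, every steady three-dimensional flow with convection is of class $C^{1,\alpha}$ up to the wall, and has second derivatives in every $L^s$, $s<\infty$, if $\mu>0$.
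\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behaviour at a solid wall of solutions of the \textit{power-law fluid system}
\begin{equation}\label{ns}\tag{$p$-NS}
\partial_t u+u\cdot\nabla u-\dv S(Du)+\nabla\pi=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded domain of class $C^\infty$, $Du$ is the symmetric part of $\nabla u$, and
\[
S(X)=\nu(|X|)X,\qquad \nu(s)=(\mu^2+s^2)^{\frac{p-2}{2}},\qquad 0\le\mu\le1 .
\]
The model describes shear-thinning fluids for $p<2$ and shear-thickening fluids for $p>2$. Its analysis goes back to Ladyzhenskaya \cite{L}. Without the convective term it is called the $p$-Stokes system.

For the $p$-Laplace system, interior H\"older continuity of the gradient is a classical result of Uhlenbeck \cite{Uh} and of DiBenedetto and Friedman \cite{DF}. Their method is not compatible with the symmetric gradient or with the pressure. Finding a counterpart for fluids is a long-standing problem, see the discussions in \cite{ABK,BK}. In the plane, the gradient is H\"older continuous for $\mu>0$ and suitable ranges of $p$, see \cite{KMS} and, for the no-slip condition, \cite{K}. In dimension three there is interior partial regularity \cite{Se}, and there are classical solutions for small data \cite{Am,CG} or, when $\mu>0$, for short times \cite{BP}. For large data, the known estimates up to the wall concern second derivatives with low integrability \cite{BKR,BR,MNR}, and they do not bound the gradient. To our knowledge, H\"older continuity of $\nabla u$ up to a no-slip wall, for large data and $d\ge3$, was not known for any $p\ne2$, even for the steady $p$-Stokes system.

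An explicit solution suggests what to expect. For $\mu=0$ and $p>2$, the Poiseuille flow
\[
u(x)=\big(1-|x_2|^{\frac{p}{p-1}}\big)e_1
\]
in the channel $\{|x_2|<1\}$ solves \eqref{ns} with $f=0$ and a linear pressure. Its gradient is H\"older continuous with exponent $1/(p-1)$ and no better. So $\nabla u$ need not be Lipschitz, but its exponent may tend to $1$ as $p\to2$. We prove that this happens for all solutions of the $p$-Stokes system, up to the wall. The admissible range of $p$ does not depend on the domain, on $\mu$, or on the size of the data. We then draw consequences for \eqref{ns}. The precise statements are in Section \ref{main}.

The guiding idea comes from Ara\'ujo \cite{A}, who obtained high regularity at the free boundary for the porous medium equation with exponent close to $1$. There, compactness in the spirit of Caffarelli \cite{C} transfers one step of improvement from the heat equation. The step is uniform in the exponent and is iterated in the intrinsic geometry. Near $p=2$, compactness has also been applied to the scalar $p$-Poisson equation \cite{LL,PRS}, and steady systems with symmetric gradient but no pressure were treated by another method in \cite{BC}.

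Two new difficulties appear for fluids. First, the viscosity $\nu(|Du|)$ is not close to a constant, however small $|p-2|$ is, and it varies in time in an unknown way. We handle this by replacing intrinsic cylinders with an intrinsic clock, which runs at the speed of the viscosity at one point, see \eqref{clock}. Second, the limit system has no local regularity at the wall. If
\[
\partial_tV-\tfrac12\partial_d^2V=g(t),\qquad V(0,t)=0,
\]
then $V(x_d,t)e_1$ solves the Stokes system in a half-space with pressure $-g(t)x_1$, and its gradient is unbounded for suitable $g$, see \cite{Ka,SS}. Such flows must be excluded from the limit. We do so with a global estimate for the pressure which is stable under rescaling. Because of this nonlocal feature, the quantity we improve is the H\"older seminorm on the whole domain, as in Simon's proof of Schauder estimates \cite{Si}. The use of a pressure estimate in a blow-up argument follows Abe and Giga \cite{AG}.

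The threshold for $|p-2|$ comes from an argument by contradiction and is not explicit. We make no claim for $p$ far from $2$, nor about global regularity for large unsteady flows with convection.

Section \ref{pre} contains the notation, the main theorems and the known results that we use. Theorem \ref{stokes} is proved in Section \ref{proof}. Section \ref{conv} treats convection and contains the proofs of Theorems \ref{unsteady} and \ref{steady}.

\section{Preliminaries and main results}\label{pre}

\subsection*{Notation and intrinsic time}
We write $(\nabla w)_{ij}=\partial_jw_i$, $(\dv\sigma)_i=\sum_j\partial_j\sigma_{ij}$ and $(u\otimes b)_{ij}=u_ib_j$. The matrix $\curl w$ has entries $\partial_iw_j-\partial_jw_i$. The space $C^\infty_{c,\sigma}$ consists of the divergence-free fields in $C_c^\infty(\Omega)$. Its closures in $L^q$ and $W^{1,p}$ are $L^q_\sigma$ and $V_p$, and $P$ is the Helmholtz projection. The symbol $[\,\cdot\,]_\alpha$ denotes the H\"older seminorm in space, taken over the whole domain. The spaces $C^{\alpha,\alpha/2}$ and $W^{2,1}_s$ are the usual parabolic H\"older and Sobolev spaces. For test fields we set
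\[
|\psi|_\rho:=\|\psi\|_\infty+\rho\|\nabla\psi\|_\infty+\rho^2\|\nabla^2\psi\|_\infty .
\]

Suppose that the strain is close to a symmetric matrix $\xi$, with oscillation of size $\lambda>0$. The natural viscosity is then $\nu(|\xi|+\lambda)$, and the normalized stress is
\begin{equation}\label{shift}
S_{\xi,\lambda}(Z):=\frac{S(\xi+\lambda Z)-S(\xi)}{\lambda\,\nu(|\xi|+\lambda)} .
\end{equation}
Accordingly, at a point $z\in\Ob$ and at a scale $r$, we measure time by
\begin{equation}\label{clock}
\tau(t):=\frac1{r^2}\int_0^t\nu\big(|Du(z,t')|+\lambda\big)\,dt' .
\end{equation}

Our basic object is the $p$-Stokes system with a given drift,
\begin{equation}\label{ps}\tag{$b$,$p$-S}
\partial_t u+b\cdot\nabla u-\dv S(Du)+\nabla\pi=\dv F,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}

\begin{definition}
A field $u\in L^\infty(0,T;L^2_\sigma)\cap L^p(0,T;V_p)$ is a weak solution of \eqref{ps} if
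\[
\int_0^T\!\!\int_\Omega -u\cdot\partial_t\varphi+\big(S(Du)+F-u\otimes b\big):\nabla\varphi=0
\]
for all divergence-free $\varphi\in C_c^\infty(\Omega\times(0,T))$. Weak solutions of \eqref{ns} are defined in the same way, with $b=u$ and $\dv F=f$.
\end{definition}

For $g\in L^q(\Omega)$, $d<q<\infty$, let $\mathcal N g$ be the gradient of the Newtonian potential of $g$ extended by zero. The Calder\'on--Zygmund and Morrey inequalities give $\mathcal Ng\in W^{1,q}(\Omega)$ and
\begin{equation}\label{newton}
\dv \mathcal Ng=g,\qquad [\mathcal Ng]_{1-d/q}\le C(d,q)\|g\|_q .
\end{equation}
Thus a bounded force has the form $\dv F$ with $F\in L^\infty(0,T;W^{1,s})$ for all $s<\infty$.

\subsection{Main results}\label{main}

Our first theorem covers the $p$-Stokes system, which is the case $b=0$. For a bounded force, $q$ can be taken as large as we wish, and so $\alpha$ can be any number below $1$.

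\begin{theorem}[Gradient estimates up to the wall]\label{stokes}
Let $d<q<\infty$, $\beta=1-d/q$ and $0<\alpha<\beta$. There is $\delta>0$, depending only on $d$, $q$ and $\alpha$, such that the following holds for $|p-2|\le\delta$. Suppose that
\[
u_0\in L^2_\sigma,\qquad b\in L^\infty(0,T;L^q_\sigma),\qquad F\in L^\infty(0,T;C^\beta(\Ob))
\]
have norms at most $K$. Then \eqref{ps} has exactly one weak solution with $u(0)=u_0$, and for $0<t_0<T$,
\begin{equation}\label{est}
\|\nabla u\|_{C^{\alpha,\alpha/2}(\Ob\times[t_0,T])}\le C(\Omega,q,\alpha,K,t_0).
\end{equation}
The constant does not depend on $p$, $\mu$ or $T$. Moreover:
\begin{enumerate}
\item[(i)] if $u_0$ vanishes on $\partial\Omega$ and $\|u_0\|_{C^{1,\beta}(\Ob)}\le K$, then \eqref{est} holds with $t_0=0$;
\item[(ii)] if $\mu>0$, $d+2<s<\infty$, $b\in L^\infty(0,T;L^s)$ and $F\in L^\infty(0,T;W^{1,s})$, then $u\in W^{2,1}_s(\Omega\times(t_0,T))$ for $0<t_0<T$.
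\end{enumerate}
\end{theorem}

The second theorem gives a criterion of Prodi--Serrin type up to the wall, together with classical solvability that includes the case $\mu=0$.

\begin{theorem}[Unsteady flows with convection]\label{unsteady}
Let $d<q<\infty$ and $0<\alpha<\gamma<1$. There is $\delta=\delta(d,q,\alpha,\gamma)>0$ such that the following holds for $|p-2|\le\delta$ and $f\in L^\infty(\Omega\times(0,\infty))$.
\begin{enumerate}
\item[(a)] If a weak solution of \eqref{ns} lies in $L^\infty(0,T;L^q)$, then $\nabla u\in C^{\gamma,\gamma/2}(\Ob\times[t_0,T])$ for $0<t_0<T$. If $\mu>0$, then also $u\in W^{2,1}_s(\Omega\times(t_0,T))$ for all $s<\infty$.
\item[(b)] Let $u_0\in C^{1,\gamma}(\Ob)$ be divergence-free and vanish on $\partial\Omega$. Then \eqref{ns} has a unique maximal solution on some interval $[0,T^*)$ with $u(0)=u_0$ and $\nabla u\in C^{\alpha,\alpha/2}(\Ob\times[0,T])$ for all $T<T^*$. If $T^*<\infty$, then $\|u(t)\|_q$ is unbounded as $t\nearrow T^*$.
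\item[(c)] If $f=0$ and $\|u_0\|_2$ is small in terms of $\Omega$, $\alpha$, $\gamma$ and $\|u_0\|_{C^{1,\gamma}}$, then $T^*=\infty$.
\end{enumerate}
\end{theorem}

For steady flows no additional hypothesis is needed.

\begin{theorem}[Steady flows]\label{steady}
Let $d\in\{2,3\}$ and $0<\alpha<1$. There is $\delta=\delta(\alpha)>0$ such that, for $|p-2|\le\delta$ and $f\in L^\infty(\Omega)$, every time-independent weak solution $u\in V_p$ of \eqref{ns} belongs to $C^{1,\alpha}(\Ob)$. If $\mu>0$, then $u\in W^{2,s}(\Omega)$ and $\nabla\pi\in L^s(\Omega)$ for all $s<\infty$. Without the convective term, the same holds in every dimension, with $\delta=\delta(d,\alpha)$.
\end{theorem}

\subsection*{Auxiliary results}

To construct approximate solutions we use maximal regularity for the generalized Stokes system, due to Solonnikov \cite{So} and to Bothe and Pr\"uss \cite[Theorem 4.1]{BP}.

\begin{theorem}\label{linear}
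Let $d+2<s<\infty$. Let $A$ be a continuous function on $\Ob\times[0,T]$ whose values are self-adjoint positive definite operators on symmetric matrices. For $g\in L^s(\Omega\times(0,T))$ and $v_0\in C^\infty_{c,\sigma}$, the problem
\[
\partial_tv-\sum_j\big(A\,\partial_jDv\big)e_j+\nabla\pi=g,\quad \dv v=0,\quad v|_{\partial\Omega}=0,\quad v(0)=v_0
\]
has a unique solution with $v\in W^{2,1}_s$ and $\nabla\pi\in L^s$. These norms are at most $C(\|g\|_s+\|v_0\|_{C^2})$.
\end{theorem}

By a Neumann series, the solution depends continuously on $A$ in the uniform norm. Hence $C$ is uniform when $A$ ranges over a compact set of such coefficients.

Next, fix $\rho_0=\rho_0(\Omega)\in(0,1)$ with the following property. For each $z\in\partial\Omega$, the set $(\Omega-z)/\rho_0$ coincides in $B_{10}$ with one side of a graph over the tangent plane, with $C^4$ norm at most $1/100$. Let $x\in\Ob$, $R\le\rho_0$ and $\psi\in C_c^\infty(\Omega)$. If $\Delta h=\dv\psi$ in $\Omega\cap B_R(x)$ and $\partial_nh=0$ on $\partial\Omega\cap B_R(x)$, the rescaled local Schauder estimates give
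\begin{equation}\label{neumann}
|\nabla h|+R|\nabla^2h|\le C(d)\big(R^{-d/2}\|\nabla h\|_{L^2(\Omega\cap B_R(x))}+|\psi|_R\big)
\quad\text{in }\Ob\cap B_{R/2}(x).
\end{equation}

Finally, we record the uniqueness of weak solutions. Put $1/m=1/p'-1/q$. For $p$ near $2$ we have $V_p\subset L^2$, and the Gagliardo--Nirenberg inequality gives
\[
\|w\|_m\le C\|w\|_2^{1-a}\|\nabla w\|_p^a\qquad\text{for }w\in V_p,
\]
where $a\to d/q<1$ as $p\to2$. We always take $|p-2|$ so small that $ap'\le p$ and $a<1$. Then, for data as in Theorem \ref{stokes}, a weak solution satisfies $u\otimes b\in L^{p'}(\Omega\times(0,T))$, and so $\partial_tu\in L^{p'}(0,T;V_p')$. It follows that $u\in C([0,T];L^2)$ and that the equation may be tested with the difference of two solutions. Since $S$ is monotone and $\int(w\otimes b):\nabla w=0$ for $w\in V_p$, the solution is determined by $u(0)$.

\subsection*{The a priori regime}

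Until the end of Section \ref{proof}, $q>d$ is fixed and $\beta=1-d/q$. We call $u$ a \textit{strong solution} on a compact interval $I$ if $\mu>0$,
\[
u\in C(I;C^{1,\beta}(\Ob))\cap W^{2,1}_2(\Omega\times I),\qquad F\in L^2(I;W^{1,2}),
\]
and \eqref{ps} holds almost everywhere. We say that it is \textit{$K$-bounded} if
\[
\|u(t)\|_2,\ \|b(t)\|_q,\ \|F(t)\|_{C^\beta}\le K\qquad\text{for a.e. }t\in I .
\]
By \eqref{newton}, a $K$-bounded strong solution satisfies
\begin{equation}\label{single}
\partial_tu=P\dv\sigma,\qquad \sigma=S(Du)+G,\qquad [G(t)]_\beta\le K+CK\|\nabla u(t)\|_\infty,
\end{equation}
where $G=F-\mathcal N(b\cdot\nabla u)$ and $C=C(d,q)$.

\section{Proof of Theorem \ref{stokes}}\label{proof}

We begin by showing that the normalized stress \eqref{shift} is close to the Newtonian one, uniformly in $\xi$, $\lambda$ and $\mu$.

\begin{lemma}\label{flat}
Let $0<\kappa\le1/2$, $|p-2|\le\kappa/2$ and $\mu>0$. For all symmetric $\xi$, $Z$ and all $\lambda>0$,
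\[
|S_{\xi,\lambda}(Z)-Z|\le C(\kappa)\,|p-2|\,(1+|Z|^{1+\kappa}).
\]
\end{lemma}

\begin{proof}
Assume $Z\ne0$, and put $\delta=|p-2|$, $m=|\xi|+\lambda$ and $N=\max\{|Z|,|Z|^{-1}\}$. For $0\le s\le1$ let
\[
\zeta(s)=\frac{|\xi+s\lambda Z|}{m},\qquad n(s)=\max\{\zeta(s),\zeta(s)^{-1}\},\qquad R(s)=\frac{\nu(m\zeta(s))}{\nu(m)} .
\]
Since $|s\nu'(s)|\le\delta\nu(s)$, we have $|S'(X)Z-\nu(|X|)Z|\le\delta\nu(|X|)|Z|$ and $|\log R|\le\delta\log n$. The last bound gives $|R-1|\le\delta n^\delta\log n$. Therefore
\[
|S_{\xi,\lambda}(Z)-Z|\le|Z|\int_0^1\big(|R-1|+\delta R\big)\,ds\le C(\kappa)\,\delta\,|Z|\int_0^1n^\kappa\,ds .
\]
Now $\zeta\le N$. Also $\zeta(s)\ge|x-sy|$, where $x=|\xi|/m$ and $y=\lambda|Z|/m$ satisfy $x+y\ge1/N$. Treating the cases $x\ge2y$ and $x<2y$ separately, we find
\[
\int_0^1|x-sy|^{-\kappa}\,ds\le C(x+y)^{-\kappa}\le CN^\kappa .
\]
Hence $\int_0^1n^\kappa\,ds\le CN^\kappa$. It remains to note that $|Z|N^\kappa\le1+|Z|^{1+\kappa}$.
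\end{proof}

The next lemma is the pressure estimate. It controls the acceleration at a given scale by the oscillation of the stress at that scale and at larger ones. The test field is not assumed to be divergence-free.

\begin{lemma}\label{pressure}
There are $C=C(d,\beta)$ and $\rho_1=\rho_1(\Omega,\beta)\in(0,\rho_0/2)$ with the following property. Let $z\in\Ob$ and $\rho\le\rho_1$, and let $\sigma\in W^{1,2}(\Omega)\cap C(\Ob)$ satisfy
\[
|\sigma(x)-\sigma(z)|\le A\Big(1+\frac{|x-z|}{\rho}\Big)^{\beta}\quad\text{in }\Ob .
\]
Then, for every $\psi\in C_c^\infty(\Omega\cap B_\rho(z))$,
\[
\Big|\int_\Omega (P\dv\sigma)\cdot\psi\Big|\le CA\rho^{d-1}|\psi|_\rho .
\]
\end{lemma}

\begin{proof}
Write $P\psi=\psi-\nabla h$, where $\Delta h=\dv\psi$ and $\partial_nh=0$. We claim that, with $R(x)=\min\{\rho+|x-z|,\rho_0\}$,
\begin{equation}\label{decay}
|P\psi(x)|+R(x)|\nabla P\psi(x)|\le C(d)\Big(\frac{\rho}{R(x)}\Big)^d|\psi|_\rho\qquad\text{in }\Ob .
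\end{equation}
If $|x-z|\le8\rho$, this follows from \eqref{neumann} with $R=\rho$, because $\|\nabla h\|_2\le\|\psi\|_2$.

Otherwise let $R=\min\{|x-z|/4,\rho_0\}\ge2\rho$, and take $g\in L^2$ supported in $\Omega\cap B_R(x)$. In $\Omega\cap B_R(z)$, the field $(I-P)g$ is the gradient of a harmonic function with zero Neumann data. By \eqref{neumann}, it is bounded by $CR^{-d/2}\|g\|_2$ on the support of $\psi$. Since $\int\nabla h\cdot g=\int\psi\cdot(I-P)g$, we obtain
\[
\|\nabla h\|_{L^2(\Omega\cap B_R(x))}\le CR^{-d/2}\rho^d\|\psi\|_\infty .
\]
As $h$ is harmonic in $\Omega\cap B_R(x)$, a second use of \eqref{neumann} proves \eqref{decay}.

Integration by parts gives
\[
\int_\Omega (P\dv\sigma)\cdot\psi=-\int_\Omega(\sigma-\sigma(z)):\nabla P\psi+\int_{\partial\Omega}(\sigma-\sigma(z))n\cdot P\psi .
\]
By \eqref{decay}, the parts of these integrals inside $B_{\rho_0}(z)$ are at most
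\[
CA|\psi|_\rho\Big(\frac1\rho\int_{\R^d}\Big(1+\frac{|x|}\rho\Big)^{\beta-d-1}dx+\int_{\R^{d-1}}\Big(1+\frac{|x'|}\rho\Big)^{\beta-d}dx'\Big).
\]
This is bounded by $CA\rho^{d-1}|\psi|_\rho$, since $\beta<1$. The remaining parts are at most $C(\Omega)A\rho^{d-\beta}|\psi|_\rho$. We choose $\rho_1$ so that $C(\Omega)\rho_1^{1-\beta}\le1$.
\end{proof}

We now prove the rigidity statement for the limit system. In the half-space it is a variant, for unbounded solutions, of the Liouville theorem of Jia, Seregin and \v Sver\'ak \cite{JSS}. The operator $\partial_d+|\nabla'|$ in the proof is taken from Ukai \cite{Uk}. Condition \eqref{acc} excludes the shear flows described in the introduction.

\begin{lemma}\label{liouville}
Let $0<\alpha<1$, and let $\mathcal O$ be $\R^d$ or $\R^d_+=\{y_d>0\}$. Suppose that $v$ and $\nabla v$ are continuous on $\overline{\mathcal O}\times(-\infty,0]$, that $\sup_\tau[\nabla v(\tau)]_\alpha<\infty$, and that
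\[
\dv v=0,\qquad \curl\big(\partial_\tau v-\tfrac12\Delta v\big)=0
\]
in the sense of distributions. If $\mathcal O=\R^d_+$, suppose also that $v=0$ on $\partial\mathcal O$ and that
\begin{equation}\label{acc}
\Big|\int\big(v(\tau)-v(\tau')\big)\cdot\psi\Big|\le C|\tau-\tau'|R^{d-1+\beta}|\psi|_R
\end{equation}
for all $\tau,\tau'\le0$, $R\ge1$ and $\psi\in C_c^\infty(\mathcal O\cap B_R)$. Then $\nabla v(\cdot,0)$ is constant.
\end{lemma}

\begin{proof}
We call a solution of $\partial_\tau g=\frac12\Delta g$ on the time interval $(-\infty,0)$ \textit{caloric}. Bounded caloric functions in the whole space are constant. We use two consequences.
\begin{itemize}
\item A bounded caloric function in a half-space which vanishes continuously on the boundary is zero, by odd reflection.
\item A caloric function in the whole space with $\sup_\tau[g(\tau)]_\alpha<\infty$ does not depend on $y$. Indeed, each difference $g(y+h,\tau)-g(y,\tau)$ is constant. This constant is additive in $h$ and bounded by $C|h|^\alpha$, so it is zero.
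\end{itemize}

If $\mathcal O=\R^d$, the second fact shows that $\curl v$ does not depend on $y$. Then $\Delta v=0$, and the harmonic function $\nabla v(\cdot,0)$ is constant because it grows sublinearly. From now on $\mathcal O=\R^d_+$, and primes denote tangential variables and components.

\medskip\noindent
\textit{Step 1. Nonzero tangential frequencies vanish.} Let $\chi$ be a Schwartz function on $\R^{d-1}$ with $\widehat\chi\in C_c^\infty(\R^{d-1}\setminus\{0\})$. Let $w$ be the convolution of $v$ with $\chi$ in $y'$ and with a mollifier supported in $(0,1)$ in $\tau$. All moments of $\chi$ vanish. Hence the H\"older bound on $\nabla v$ shows that $w$, $\nabla w$ and all their derivatives in $y'$ and $\tau$ are bounded and continuous up to the boundary. The field $w$ satisfies the same equations and boundary condition as $v$.

Let $\mathcal B$ be the space of bounded functions on $\R^{d-1}$ with spectrum in the support of $\widehat\chi$. On $\mathcal B$, the multiplier $\Lambda=|\nabla'|$ is bounded and invertible, and $\|e^{-s\Lambda}\|\to0$ as $s\to\infty$.

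The field $\partial_\tau w-\frac12\Delta w$ has zero curl and zero divergence. Its last component $H$ is therefore harmonic in $y$. It is bounded, because $\partial_d^2w_d=-\dv'\partial_dw'$. Thus $Y=(\partial_d+\Lambda)H$ is bounded for $y_d\ge1$ and satisfies $\partial_dY=\Lambda Y$. It follows that
\[
Y(\cdot,y_d,\tau)=e^{-s\Lambda}Y(\cdot,y_d+s,\tau)\to0\qquad\text{as }s\to\infty .
\]
So $Y=0$, which means that $(\partial_d+\Lambda)w_d$ is caloric. This function is bounded. It vanishes on the boundary, since there $w_d=0$ and $\partial_dw_d=-\dv'w'=0$. Hence it is zero, and
\[
w_d(\cdot,y_d,\tau)=e^{-y_d\Lambda}w_d(\cdot,0,\tau)=0 .
\]
In particular $\dv'w'=0$. For $i,j<d$, the functions $\partial_iw_j-\partial_jw_i$ are bounded, caloric and zero on the boundary, so they vanish too. Thus $\Lambda^2w'=0$, and $w=0$.

\medskip\noindent
\textit{Step 2. Shear flows are linear.} As $\chi$ and the mollifier were arbitrary, $\nabla v$ is a polynomial in $y'$. By its sublinear growth, it does not depend on $y'$. For $j<d$, the field $\partial_jv$ is then independent of $y_d$ and zero on the boundary, so it vanishes. Hence $v=V(y_d,\tau)$, and $V_d=0$ because $\dv v=0$.

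For $\tau'<\tau$, the equation says that
\[
\Theta:=V(\cdot,\tau)-V(\cdot,\tau')-\frac12\int_{\tau'}^\tau\partial_d^2V(\cdot,s)\,ds
\]
is a constant. Take $\eta\in C_c^\infty(B_{1/4}(e_d/2))$ with $\int\eta=1$, and test $\Theta$ with $R^{-d}\eta(y/R)e_j$. By \eqref{acc} and the H\"older bound on $\partial_dV$,
\[
|\Theta|\le C|\tau-\tau'|\big(R^{\beta-1}+R^{\alpha-1}\big)\qquad\text{for all }R\ge1 .
\]
Therefore $\Theta=0$, and $V$ is caloric. Its odd extension is caloric on the line, and its derivative has bounded H\"older seminorm. So $\partial_dV$ does not depend on $y_d$.
\end{proof}

Given $0<\alpha<\beta$, put $\vartheta=\frac{d+2}{d+2+2\alpha}$. We fix $K_\Omega\ge\max\{2,1/\rho_1\}$ for which the interpolation inequality
\begin{equation}\label{interp}
\|\nabla w\|_\infty\le K_\Omega\big(\|w\|_2+\|w\|_2^{1-\vartheta}[\nabla w]_\alpha^\vartheta\big)
\end{equation}
holds on $\Omega$. The following proposition is the improvement step.

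\begin{proposition}[Improvement of the seminorm]\label{improve}
Let $0<\alpha<\beta$. There is an integer $k=k(d,q,\alpha)\ge2$ with the following property. Let $|p-2|\le1/k$, $K\ge K_\Omega$ and $M\ge K^k$, and let $u$ be a $K$-bounded strong solution on $I=[-M^{-1/k},0]$. If
\[
[\nabla u(t)]_\alpha\le4M\quad\text{for all }t\in I,
\]
then $[\nabla u(0)]_\alpha<M$.
\end{proposition}

\begin{proof}
Suppose that for every $k$ there is a counterexample. All of $\Omega,p,\mu,K,M,u,b,F$ depend on $k$, but we omit the index on them. Constants $C$ and $c$ below do not depend on $k$. Note that $M\ge2^k$ and $K\le M^{1/k}$.

\medskip\noindent
\textit{Step 1. Orders of magnitude.} By \eqref{interp}, $\|\nabla u(t)\|_\infty\le L:=5K^2M^\vartheta$ on $I$, and
\begin{equation}\label{small}
KL/M\le5M^{\vartheta-1+3/k}\to0 .
\end{equation}
In particular, \eqref{single} gives $[G(t)]_\beta\le M$ for large $k$. Choose distinct $x_k,x_k'\in\Ob$ such that, with $r=|x_k-x_k'|$ and $\lambda=Mr^\alpha$,
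\begin{equation}\label{points}
|\nabla u(x_k,0)-\nabla u(x_k',0)|\ge\lambda/2 .
\end{equation}
Then $\lambda\le4L$, so $r\le M^{-c}$ for large $k$, where $c=(1-\vartheta)/(2\alpha)$. Consequently
\[
r\to0,\qquad K\le M^{1/k}\le r^{-o(1)},\qquad r/\rho_1\le rK\to0 .
\]

After passing to a subsequence, there are two cases. If $\dist(x_k,\partial\Omega)/r\to\infty$, let $z=x_k$ and $\mathcal O=\R^d$. If this ratio is bounded, let $z$ be a point of $\partial\Omega$ nearest to $x_k$, rotate so that the inner normal at $z$ is $e_d$, and let $\mathcal O=\R^d_+$. In both cases $\Omega_k=(\Omega-z)/r$ converges locally to $\mathcal O$, in the second case in the sense of $C^2$ graphs.

Set $\xi(t)=Du(z,t)$ and $\bar\nu(t)=\nu(|\xi(t)|+\lambda)$. For large $k$ we have
\[
r^\alpha\le|\xi(t)|+\lambda\le5L\le M\le r^{-1/c}.
\]
Since $\mu\le1$ and $|p-2|\le1/k$, this implies
\begin{equation}\label{visc}
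r^{C/k}\le\bar\nu(t)\le r^{-C/k}\qquad\text{on }I .
\end{equation}

\medskip\noindent
\textit{Step 2. Rescaling.} The clock \eqref{clock} maps $I$ onto an interval $[-T_k,0]$. By \eqref{visc}, $T_k\ge r^{-2+o(1)}\to\infty$. On $\overline{\Omega_k}\times[-T_k,0]$ define
\begin{align*}
v_k(y,\tau(t))&=\frac{u(z+ry,t)-u(z,0)-r\nabla u(z,0)y}{r\lambda},\\
\Sigma_k(y,\tau(t))&=\frac{\sigma(z+ry,t)-\sigma(z,t)}{\lambda\bar\nu(t)} .
\end{align*}
Then $\dv v_k=0$, $[\nabla v_k(\tau)]_\alpha\le4$, and $v_k$ and $\nabla v_k$ vanish at $(0,0)$. By \eqref{single},
\begin{equation}\label{eqk}
\frac{d}{d\tau}\int v_k\cdot\varphi=-\int\Sigma_k:\nabla\varphi
\end{equation}
for all divergence-free $\varphi\in C_c^\infty(\Omega_k)$.

Let $Z_k(y,\tau)=Dv_k(y,\tau)-Dv_k(0,\tau)$, so that $|Z_k|\le4|y|^\alpha$. Then
\[
\Sigma_k=S_{\xi(t),\lambda}(Z_k)+\frac{G(z+ry,t)-G(z,t)}{\lambda\bar\nu(t)} .
\]
The last term is at most $r^{\beta-\alpha-C/k}|y|^\beta$. We apply Lemma \ref{flat} with $\kappa=\min\{1/2,\beta/\alpha-1\}$ and obtain
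\begin{equation}\label{close}
|\Sigma_k-Z_k|\le\varepsilon_k(1+|y|)^\beta\quad\text{in }\overline{\Omega_k},\ \text{for a.e. }\tau,\qquad\varepsilon_k\to0 .
\end{equation}
In particular $|\Sigma_k|\le C(1+|y|)^\beta$. Given $R\ge1$, we have $rR\le\rho_1$ for large $k$. So Lemma \ref{pressure} applies with $\rho=rR$ and $A=C\lambda\bar\nu(t)R^\beta$. After rescaling it reads
\begin{equation}\label{acck}
\Big|\frac{d}{d\tau}\int v_k\cdot\psi\Big|\le CR^{d-1+\beta}|\psi|_R\qquad\text{for all }\psi\in C_c^\infty(\Omega_k\cap B_R).
\end{equation}

When $\mathcal O=\R^d_+$ we also need the boundary values. In that case $u(z,0)=0$ and $\nabla u(z,0)y=y_d\,\partial_du(z,0)$. For $y\in\partial\Omega_k\cap B_R$ and large $k$ we have $|y_d|\le CrKR^2$. Hence, by \eqref{small},
\begin{equation}\label{wall}
|v_k(y,\tau)|\le\frac{CLrKR^2}{Mr^\alpha}\to0\qquad\text{uniformly on }\partial\Omega_k\cap B_R .
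\end{equation}

\medskip\noindent
\textit{Step 3. The limit.} On bounded subsets of $\Omega_k$, the field $v_k(\tau)$ differs from an affine map by a field bounded in $C^{1,\alpha}$. At $\tau=0$ the affine map can be taken to be zero. Applying \eqref{acck} to finitely many test fields supported in a fixed ball of $\mathcal O$, we see that it stays bounded on bounded time intervals. So $v_k(\tau)$ is locally bounded in $C^{1,\alpha}$ up to the boundary, locally uniformly in $\tau$. Together with \eqref{acck}, this makes $v_k$ and $\nabla v_k$ locally equicontinuous in $(y,\tau)$.

Along a subsequence, $v_k$ and $\nabla v_k$ therefore converge to $v$ and $\nabla v$, locally uniformly up to the boundary. By \eqref{eqk} and \eqref{close},
\[
\frac{d}{d\tau}\int v\cdot\varphi=-\int Dv:\nabla\varphi
\]
for all divergence-free $\varphi\in C_c^\infty(\mathcal O)$. As $\dv Dv=\frac12\Delta v$, the field $v$ solves the equations of Lemma \ref{liouville}. Condition \eqref{acc} follows from \eqref{acck}, and the boundary condition from \eqref{wall}. Thus $\nabla v(\cdot,0)$ is constant.

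On the other hand, the points $(x_k-z)/r$ and $(x_k'-z)/r$ stay bounded. By \eqref{points}, the values of $\nabla v_k(\cdot,0)$ at these points differ by at least $1/2$. This is a contradiction.
\end{proof}

Iterating this step gives the a priori estimate.

\begin{proposition}\label{apriori}
Let $0<\alpha<\beta$. There is $\delta=\delta(d,q,\alpha)>0$ such that, for $|p-2|\le\delta$, every $K$-bounded strong solution on $[0,T]$ satisfies \eqref{est} for $0<t_0<T$.
\end{proposition}

\begin{proof}
Let $\alpha_1=(\alpha+\beta)/2$, and take $k$ and $K_\Omega$ for the exponent $\alpha_1$. Choose $\delta\le1/k$ with $\alpha_1(1-\delta)\ge\alpha$. We may assume $K\ge K_\Omega$. Pick $M\ge K^k$ so large that
\[
\sum_{n\ge0}(4^nM)^{-1/k}<t_0 .
\]
Suppose that $[\nabla u(s_0)]_{\alpha_1}\ge M$ for some $s_0\in[t_0,T]$. Applying Proposition \ref{improve} with $M,4M,4^2M,\dots$, we find times $s_n$ such that
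\[
0\le s_n-s_{n+1}\le(4^nM)^{-1/k},\qquad[\nabla u(s_n)]_{\alpha_1}\ge4^nM .
\]
All $s_n$ lie in $[0,T]$, where the seminorm is bounded. This is impossible. Hence $[\nabla u(t)]_{\alpha_1}<M$ on $[t_0,T]$, and $\nabla u$ is bounded there by \eqref{interp}.

It remains to estimate the oscillation in time. On bounded sets, $S$ is H\"older continuous with exponent $1-\delta$, uniformly in $p$ and $\mu$. So $[\sigma(t)]_\alpha\le C$ on $[t_0,T]$, by \eqref{single}. Given $x\in\Ob$ and $\rho\le\rho_1$, let $\eta_\rho$ be a standard mollifier supported in a ball of radius $\rho/8$ contained in $\Omega\cap B_\rho(x)$. Lemma \ref{pressure}, with $\psi=(\partial_j\eta_\rho)e_i$ and $A=C\rho^\alpha$, gives
\[
\Big|\frac{d}{dt}\int\eta_\rho\nabla u\Big|\le C\rho^{\alpha-2}.
\]
Therefore $|\nabla u(x,t)-\nabla u(x,t')|\le C\rho^\alpha+C|t-t'|\rho^{\alpha-2}$. We take $\rho=|t-t'|^{1/2}$ if this is at most $\rho_1$, and otherwise use the bound on $\nabla u$.
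\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
Uniqueness was shown in Section \ref{pre}. We construct a solution with the required properties.

\medskip\noindent
\textit{Step 1. Regular data.} Assume that $\mu>0$, $u_0\in C^\infty_{c,\sigma}$, $b$ is bounded and $F\in L^\infty(0,T;W^{1,\infty})$. Fix $s$ with $(d+2)/s<1-\beta$. Let $X$ be the space of fields $w$ such that $w$ and $\nabla w$ belong to $C^{\alpha,\alpha/2}(\Ob\times[0,T])$. Then $W^{2,1}_s$ embeds in $C([0,T];C^{1,\beta})$, and compactly in $X$.

For $\theta\in[0,1]$, let $S_\theta$ be the stress with exponent $2+\theta(p-2)$. For $w\in X$, let $\mathcal T(w,\theta)$ be the solution given by Theorem \ref{linear} with
\[
A=S_\theta'(Dw),\qquad g=\dv F-\theta\,b\cdot\nabla w,\qquad v_0=u_0 .
\]
Bounded sets of $X$ give precompact sets of coefficients. Hence $\mathcal T:X\times[0,1]\to X$ is continuous and compact. The map $\mathcal T(\cdot,0)$ is constant.

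A fixed point $u$ of $\mathcal T(\cdot,\theta)$ is a strong solution with stress $S_\theta$ and drift $\theta b$. Testing with $u$ bounds $\|u(t)\|_2$ independently of $\theta$. Extend $u$ to $[-1,0]$ by $u_0$, and set $b=0$ and $F=-S_\theta(Du_0)$ there. The extension is a strong solution on $[-1,T]$. So Proposition \ref{apriori} bounds $u$ in $X$ independently of $\theta$. By the Leray--Schauder theorem, \eqref{ps} has a strong solution with $u(0)=u_0$. It belongs to $W^{2,1}_s$ for every finite $s$, by Theorem \ref{linear}.

\medskip\noindent
\textit{Step 2. General data.} Let $\mu_j=\mu$ if $\mu>0$, and $\mu_j=1/j$ otherwise. Take $u_{0,j}\in C^\infty_{c,\sigma}$ converging to $u_0$ in $L^2$, with norms at most $K$. Let $F_j$ be a spatial mollification of an extension of $F$. Let $b_j$ be the Helmholtz projection of a spatial mollification of $b$ extended by zero. Then $b_j$ and $F_j$ are as in Step 1 and have norms at most $C(\Omega,q)K$ in the spaces of the theorem. For a.e. $t$, they converge to $b(t)$ in $L^q$ and to $F(t)$ uniformly. Let $u_j$ be the corresponding strong solutions.

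Put $p_0=2-\delta$. The energy identity and the inequalities of Korn and Sobolev give
\[
\frac{d}{dt}\|u_j\|_2^2+c\|u_j\|_2^{p_0}\le C(\Omega,q,K),
\]
with $c>0$ independent of $j$, $p$ and $\mu$. So $\|u_j(t)\|_2$ is bounded independently of $j$, $p$, $\mu$ and $T$. The same identity bounds $u_j$ in $L^p(0,T;V_p)$, and then $\partial_tu_j$ is bounded in $L^{p'}(0,T;V_p')$.

By Proposition \ref{apriori}, the $u_j$ satisfy \eqref{est} uniformly. A subsequence converges, together with its gradients, locally uniformly in $\Ob\times(0,T]$. The limit is a weak solution with $u(0)=u_0$, and it satisfies \eqref{est}.

\medskip\noindent
\textit{Step 3. Assertions \textup{(i)} and \textup{(ii)}.} For (i), extend $u$ to $[-1,0]$ by $u_0$, with $b=0$ and $F=-S(Du_0)$ there. This is a weak solution on $(-1,T)$. For small $\delta$, the extended $F$ is bounded in $C^{\alpha_1}$, where $\alpha_1=(\alpha+\beta)/2$. We apply \eqref{est} to the extension, with $d/(1-\alpha_1)<q$ in place of $q$.

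For (ii), the approximations $b_j$ and $F_j$ are bounded in $L^\infty(0,T;L^s)$ and $L^\infty(0,T;W^{1,s})$, respectively. The coefficients $S'(Du_j)$ are uniformly positive definite and precompact in $C(\Ob\times[t_0/2,T])$. Let $\zeta(t)$ be a smooth function that vanishes near $t_0/2$ and equals $1$ for $t\ge t_0$. Theorem \ref{linear}, applied to $\zeta u_j$ on $(t_0/2,T)$, bounds $u_j$ in $W^{2,1}_s(\Omega\times(t_0,T))$. The bound passes to the limit.
\end{proof}

\section{The convective case}\label{conv}

We now regard a solution of \eqref{ns} as a solution of \eqref{ps} with $b=u$ and $F=\mathcal Nf$. Theorem \ref{stokes} will be used for finitely many pairs of exponents, and $\delta$ is the smallest of the corresponding thresholds.

\begin{proof}[Proof of Theorem \ref{unsteady}]
(a) Since $u\in L^\infty(0,T;L^q_\sigma)$, Theorem \ref{stokes} applies with the exponents $q$ and $(1-d/q)/2$. It shows that $u$ is bounded on $\Omega\times(t_0/2,T)$. We apply it again on this interval, with the exponents $2d/(1-\gamma)$ and $\gamma$. This gives $\nabla u\in C^{\gamma,\gamma/2}(\Ob\times[t_0,T])$. The norm depends only on $\Omega$, $q$, $\gamma$, $t_0$, $\|f\|_\infty$ and $\|u\|_{L^\infty(L^q)}$. The statement for $\mu>0$ follows from Theorem \ref{stokes}(ii).

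\medskip\noindent
(b) Let $q_1=d/(1-\gamma)$, and let $\mathcal K$ be the closed ball of radius $\|u_0\|_{q_1}+1$ in $C([0,T];L^{q_1}_\sigma)$. For $b\in\mathcal K$, let $\Phi(b)$ be the weak solution of \eqref{ps} with initial value $u_0$. By Theorem \ref{stokes}(i), $\nabla\Phi(b)$ is bounded in $C^{\alpha,\alpha/2}(\Ob\times[0,T])$, independently of $b$ and $T$. As $\Phi(b)$ vanishes on $\partial\Omega$, we get
\[
\|\Phi(b)(t)-u_0\|_\infty\le Ct^{\alpha/2}.
\]
So, for small $T$, the map $\Phi$ sends $\mathcal K$ into a compact subset of $\mathcal K$. It is continuous, by this compactness and the uniqueness of weak solutions. Schauder's theorem gives a fixed point, which solves \eqref{ns}. The time of existence is bounded below in terms of $\Omega$, $\alpha$, $\gamma$, $\|f\|_\infty$ and $\|u_0\|_{C^{1,\gamma}}$.

If $u$ and $\tilde u$ are two solutions in this class, the monotonicity of $S$ gives
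\[
\frac{d}{dt}\|u-\tilde u\|_2^2\le2\|\nabla u\|_\infty\|u-\tilde u\|_2^2 .
\]
Hence they coincide, and there is a maximal solution. Suppose that $T^*<\infty$ and that $\|u(t)\|_q$ is bounded. By (a), $u(t)$ is bounded in $C^{1,\gamma}(\Ob)$ as $t\nearrow T^*$. Restarting at a time close to $T^*$ extends the solution beyond $T^*$, a contradiction.

\medskip\noindent
(c) Let $R=\|u_0\|_{C^{1,\gamma}}$ and $\varepsilon=\|u_0\|_2$. The energy identity gives $\|u(t)\|_2\le\varepsilon$. For small $\varepsilon$, interpolation gives $\|u_0\|_{q_1}\le1/2$. As long as $\|u(t)\|_{q_1}\le1$, Theorem \ref{stokes}(i) yields $\|u(t)\|_{C^1}\le C(R)$, and therefore
\[
\|u(t)\|_{q_1}\le\varepsilon^{2/q_1}C(R)^{1-2/q_1}\le1/2
\]
if $\varepsilon$ is small enough. By continuity, these bounds hold on all of $[0,T^*)$. Then $T^*=\infty$, by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{steady}]
For $d\le3$ and $p\ge12/7$ we have $V_p\subset L^4$. A steady solution is thus a time-independent weak solution in $L^\infty(0,1;L^4)$. We apply Theorem \ref{unsteady}(a) with $q=4$ and with the prescribed H\"older exponent in the role of $\gamma$. This gives the regularity of $u$. When $\mu>0$, the equation then shows that $\nabla\pi\in L^s(\Omega)$ for all $s<\infty$. Without the convective term, we use Theorem \ref{stokes} directly, with $b=0$ and $q=2d/(1-\alpha)$.
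\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} A. Abbatiello, M. Bul\'i\v cek and P. Kaplick\'y, \textit{On the existence of classical solution to the steady flows of generalized Newtonian fluid with concentration dependent power-law index}, arXiv:1806.07257.

\bibitem{AG} K. Abe and Y. Giga, \textit{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. 211 (2013).

\bibitem{Am} H. Amann, \textit{Stability of the rest state of a viscous incompressible fluid}, Arch. Rational Mech. Anal. 126 (1994).

\bibitem{A} D. J. Ara\'ujo, \textit{Higher regularity estimates for the porous medium equation near the heat equation}, arXiv preprint, January 2020.

\bibitem{BC} H. Beir\~ao da Veiga and F. Crispo, \textit{On the global regularity for nonlinear systems of the $p$-Laplacian type}, Discrete Contin. Dyn. Syst. Ser. S 6 (2013).

\bibitem{BKR} H. Beir\~ao da Veiga, P. Kaplick\'y and M. R\r u\v zi\v cka, \textit{Boundary regularity of shear thickening flows}, J. Math. Fluid Mech. 13 (2011).

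\bibitem{BR} L. C. Berselli and M. R\r u\v zi\v cka, \textit{Global regularity properties of steady shear thinning flows}, arXiv:1607.06297.

\bibitem{BP} D. Bothe and J. Pr\"uss, \textit{$L_p$-theory for a class of non-Newtonian fluids}, SIAM J. Math. Anal. 39 (2007).

\bibitem{BK} J. Burczak and P. Kaplick\'y, \textit{Evolutionary, symmetric $p$-Laplacian. Interior regularity of time derivatives and its consequences}, arXiv:1509.07742.

\bibitem{C} L. A. Caffarelli, \textit{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989).

\bibitem{CG} F. Crispo and C. R. Grisanti, \textit{On the existence, uniqueness and $C^{1,\gamma}(\overline\Omega)\cap W^{2,2}(\Omega)$ regularity for a class of shear-thinning fluids}, J. Math. Fluid Mech. 10 (2008).

\bibitem{DF} E. DiBenedetto and A. Friedman, \textit{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985).

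\bibitem{JSS} H. Jia, G. Seregin and V. \v Sver\'ak, \textit{Liouville theorems in unbounded domains for the time-dependent Stokes system}, J. Math. Phys. 53 (2012).

\bibitem{Ka} K. Kang, \textit{Unbounded normal derivative for the Stokes system near boundary}, Math. Ann. 331 (2005).

\bibitem{K} P. Kaplick\'y, \textit{Regularity of flows of a non-Newtonian fluid subject to Dirichlet boundary conditions}, Z. Anal. Anwendungen 24 (2005).

\bibitem{KMS} P. Kaplick\'y, J. M\'alek and J. Star\'a, \textit{Global-in-time H\"older continuity of the velocity gradients for fluids with shear-dependent viscosities}, NoDEA 9 (2002).

\bibitem{L} O. A. Ladyzhenskaya, \textit{On some modifications of the Navier--Stokes equations for large gradients of velocity}, Zap. Nauchn. Sem. LOMI 7 (1968).

\bibitem{LL} S.-C. Lee and T. Lee, \textit{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.

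\bibitem{MNR} J. M\'alek, J. Ne\v cas and M. R\r u\v zi\v cka, \textit{On weak solutions to a class of non-Newtonian incompressible fluids in bounded three-dimensional domains: the case $p\ge2$}, Adv. Differential Equations 6 (2001).

\bibitem{PRS} E. A. Pimentel, G. C. Rampasso and M. S. Santos, \textit{Improved regularity for the $p$-Poisson equation}, Nonlinearity 33 (2020).

\bibitem{Se} G. Seregin, \textit{Interior regularity for solutions to the modified Navier--Stokes equations}, J. Math. Fluid Mech. 1 (1999).

\bibitem{SS} G. Seregin and V. \v Sver\'ak, \textit{On a bounded shear flow in half-space}, Zap. Nauchn. Sem. POMI 385 (2010).

\bibitem{Si} L. Simon, \textit{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{So} V. A. Solonnikov, \textit{$L_p$-estimates for solutions to the initial boundary-value problem for the generalized Stokes system in a bounded domain}, J. Math. Sci. 105 (2001).

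\bibitem{Uh} K. Uhlenbeck, \textit{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977).

\bibitem{Uk} S. Ukai, \textit{A solution formula for the Stokes equation in $\R^n_+$}, Comm. Pure Appl. Math. 40 (1987).

\end{thebibliography}

\end{document}
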